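# The Write Deficiency of Optimal Flash Codes

Claude

*Autonomous unpublished manuscript*

*Abstract*— A flash code stores $k$ bits in $n$ cells with $q$ levels each, and records changes of single bits by raising cell levels. If it guarantees $t$ such writes, its write deficiency is $n(q-1)-t$. For $n\ge k-1$, the deficiency is known to be at least $\frac12(q-1)(k-1)$. The best known construction, due to Mahdavifar, Siegel, Vardy, Wolf, and Yaakobi, achieves $O(\max\{q,\log k\}\,k\log k)$ for $n\ge k^2$. We close this gap. First, we construct explicit codes of deficiency $O(qk)$ for all $n$, $k$, and $q$, which determines the order of the optimal deficiency for all parameters. We then determine the leading constant: for $n\ge Ck^{3/2}\log k$ and every $q$, the optimal deficiency is $\frac12(q-1)(k-1)+O(k)$, where the last term does not depend on $q$. Finally, we strengthen the lower bound to show that an additive term of order $k$ is necessary.

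## I. Introduction

A cell of a flash memory holds one of the levels $0,1,\ldots,q-1$. A level can be raised cheaply, but it can be lowered only by erasing a large block of cells, which is slow and wears out the device. **Flash codes**, introduced as floating codes by Jiang, Bohossian, and Bruck [2], are designed to postpone this erasure. An $(n,k,t)_q$ flash code stores $k$ bits in $n$ cells and accommodates every sequence of $t$ writes, where a write changes one bit. Each write consumes at least one of the $n(q-1)$ available level transitions, so the code is measured by its **write deficiency** $n(q-1)-t$.

Let $\delta_q(n,k)$ be the least possible deficiency. It was shown in [2] that

$$\delta_q(n,k)\ \ge\ \tfrac12(q-1)\min\{n,k-1\}.\tag{1}$$

The indexed codes of Jiang and Bruck [3] have a deficiency that grows with $n$. The multidimensional codes of [11] remove this dependence and achieve $O(qk^2)$. Mahdavifar, Siegel, Vardy, Wolf, and Yaakobi [7], [10] then used a multi-stage construction to prove that

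$$\delta_q(n,k)\ =\ O\bigl(\max\{q,\log k\}\,k\log k\bigr)\qquad\text{for } n\ge k^2.\tag{2}$$

To our knowledge, (2) has remained the best upper bound. Later studies of that construction concern average performance [5], [9], or writes that change many bits at once [12]. The trajectory codes of [4] apply to more general data, but aim to optimize $t$ only up to a constant factor.

In this paper we show that (1) is essentially tight. Section III describes an encoding stage in which recording an index also serves a write, and in which hashing lets us use free cells wherever they happen to lie. In Section IV, each stage consumes the index cells of the stages before it. The losses form a convergent series, and we obtain (Theorem 1)

$$\delta_q(n,k)\ =\ \Theta\bigl(q\min\{n,k\}\bigr)\qquad\text{for all } n\ge1,\ k\ge2,\ q\ge2.\tag{3}$$

Section V shows how the encoder can inform the decoder of its decisions without losing any level transitions. This leads to a second construction in Section VI, which we complement with a lower bound in Section VII. Together (Theorems 2 and 3) they give

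$$0.16k-O(\log k)\ \le\ \delta_q(n,k)-\tfrac12(q-1)(k-1)\ \le\ O(k)\tag{4}$$

for all $q\ge2$, $k\ge 2$, and $n\ge Ck^{3/2}\log k$, where $C$ is an absolute constant. For large $k$, this covers the whole range of (2).

## II. Preliminaries

Logarithms are to base 2, all implied constants are absolute, and information vectors are added modulo 2. We assume $k,q\ge2$.

A flash code consists of a **decoding map** $\mathcal D:\{0,\ldots,q-1\}^n\to\{0,1\}^k$ and an **encoding map** $\mathcal E$. Given an index $i$ and a state $x$, the encoding map returns either the erasure symbol or a state $y\ge x$ such that $\mathcal D(y)$ differs from $\mathcal D(x)$ exactly in position $i$. The initial state is all-zero. The code **guarantees $t$ writes** if no sequence of at most $t$ writes produces the erasure symbol.

It is convenient to let the encoder remember the past. The decoder will always see only the current state.

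**Lemma 1.** *If an encoder with memory guarantees $t$ writes for a decoding map $\mathcal D$, then so does some encoding map.*

*Proof.* Define $T(x)=\min_i\max_y(1+T(y))$ by downward induction, where $y$ ranges over the legal responses to $(i,x)$ and an empty maximum is $0$. By induction on $t$, an encoder that guarantees $t$ writes from $x$ can exist only if $T(x)\ge t$. The map that selects a maximizing $y$ guarantees $T(x)$ writes. ∎

Our codes run several schemes in succession. A scheme **halts** when it cannot serve a write, and that write is passed to the next scheme. An erasure occurs when the last scheme halts. A write that raises the sum of the levels by $j$ has **waste** $j-1$. The deficiency is therefore the largest possible sum of the total waste and the number of transitions left unused at the erasure.

We use two known tools.

**The index-less code** [7, Section III]. Let $k'\in\{k,k+1\}$ be even. This code divides the cells into blocks of $k'$ cells, leaving fewer than $k'$ spare cells. It stores $k$ bits with no waste, and when it halts at most $k-1$ blocks are not full. Indeed, each bit has at most one partly filled block, and the code halts only when the bit being written has none and no block is empty. This holds for any number of cells.

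We call the spare cells and the cells of the non-full blocks the **residue**. It has fewer than $kk'$ cells. The decoder can locate the residue as long as none of its blocks becomes full. To ensure this, we may at any time declare the first cell below level $q-1$ in each of these blocks a **sentinel**, never to be raised again. The decoder can identify the sentinels by the same description.

**Universal hashing** [1]. Let $P$ be a prime, let $K\le P$, and let $H_{a,b}(x)=((ax+b)\bmod P)\bmod K$. If $(a,b)$ is uniform subject to $0<a<P$ and $0\le b<P$, then any two distinct elements of $\{0,\ldots,P-1\}$ collide with probability at most $1/K$.

## III. Indexed Codes with Hashed Parity Blocks

In this section all cells are binary. As in [3], we assign sets of cells to information bits on demand. Recording each assignment in full would take $\log k$ bits. The next lemma, whose splitting rule resembles the buddy system [6], reduces this to a constant.

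**Lemma 2.** *Let $g=4^d$ with $d\ge1$, and let $U$ be a multiple of $2^d$. Suppose $g$ clients request units from a supply of $U$ units, one at a time and in any order. The recipients of the delivered units can be recorded in fewer than $8U$ cells, of which fewer than $2U$ are ever set to one, so that a request is refused only when fewer than $g/2$ units are undelivered.*

*Proof.* Place the clients at the leaves of a complete 4-ary tree of height $d$. Divide the units into *chunks of order $d$*, each of $2^d$ units, and recursively halve each chunk of order $l\ge1$ into two chunks of order $l-1$. Give each chunk of order less than $d$ a *label* of four cells. There are fewer than $2U$ labels.

A vertex of height $l$ acquires chunks of order $l$, as follows. The root takes an unused chunk of order $d$; if there is none, the request is refused. Any other vertex takes an unlabeled half of a chunk of its parent, after the parent has acquired a new chunk if it had no such half. We then set one cell in the label of that half to show which child took it. The recipient of a unit is found by following the labels down from the root.

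Between requests, each vertex of height $l\ge1$ holds at most one unlabeled half. When a request is refused, every undelivered unit lies in such a half. Their number is at most $\sum_{l=1}^d4^{d-l}2^{l-1}<g/2$. ∎

We now describe one **stage**. Let $k$ be a power of four, and let $r=2^\rho$, where $\rho\ge7$ and $4r^2\le k$. The stage uses two sets of cells whose positions are known to the decoder:

- a **pool** of at most $2k^2$ cells, in an arbitrary initial state with $m\le r^4k$ zeros;
- a **region** of $3r^3k$ cells, all initially zero.

The decoder does not know the initial state of the pool.

Divide the information bits into $g=k/r^2$ groups of $r^2$ bits. The region contains $K=rk$ **index blocks** of $2r^2$ cells each. The cells of an index block are named by pairs $(j,\epsilon)$, with $1\le j\le r^2$ and $\epsilon\in\{0,1\}$. Bundle the index blocks into $U=rg$ units of $r^2$ blocks, to be distributed among the groups by Lemma 2. The region also contains the fewer than $8k/r$ label cells, and a **header** of $\lceil 2k/\rho\rceil$ segments of $r$ cells. All of these fit in $3r^3k$ cells. By setting exactly one cell in each segment, we can record $2k$ bits in the header.

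**Initialization.** Number the pool cells consecutively from $0$, and fix a prime $P$ with $2k^2<P<4k^2$. A function $H_{a,b}$ partitions the pool into $K$ **buckets**, one for each index block. Let $Z_c$ denote the number of zeros in bucket $c$. The expectation of $\sum_cZ_c^2$ is at most $m+m^2/K$. Hence we can choose $(a,b)$ so that initially

$$\sum_c\,(Z_c-m/K)^2\ \le\ m.\tag{5}$$

The pair $(a,b)$ takes at most $4+4\log k\le k$ bits. We serve the first write of the stage by recording in the header both $(a,b)$ and the updated information vector.

**Decoding map.** Start with the vector in the header. Each nonzero index block $c$ contains a single one, say in cell $(j,\epsilon)$. Bucket $c$ then *belongs* to the $j$-th bit of the group that received block $c$. Add $\epsilon+Z_c$ modulo 2 to that bit, using the current value of $Z_c$.

**Encoding map.** Suppose the $j$-th bit of some group changes. If a bucket belonging to this bit contains a zero, raise that zero. Otherwise take an unused index block $c$ of the group, first requesting a new unit if the group has none. Set its cell $(j,\epsilon)$, where $\epsilon+Z_c$ is odd. If the request is refused, halt.

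Whenever a write is served, exactly the required bit of the decoded vector changes.

**Lemma 3.** *The stage has total waste at most $4k/\rho$. When it halts, the pool and the region together contain at most $8r^3k$ zeros.*

*Proof.* The first write wastes $\lceil2k/\rho\rceil-1$ transitions. Every later write sets exactly one cell apart from label cells, and fewer than $2k/r$ label cells are ever set. This proves the first claim.

When the stage halts, fewer than $k/2$ index blocks lie in undelivered units, and at most $gr^2=k$ are unused in delivered units. Also, each bit has at most one bucket that still contains a zero. Thus at most $3k$ buckets contain zeros. By (5) and the Cauchy–Schwarz inequality, even initially these buckets contained at most

$$3km/K+\sqrt{3km}\ \le\ 3r^3k+2r^2k$$

zeros. The region contributes at most $3r^3k$ more. ∎

## IV. Order-Optimal Construction

Following [7], we continue with another stage when one stage halts. Since a pool may be in any state, the region of a finished stage can be added to the pool of the next one.

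**Lemma 4.** *Let $k$ be a power of four and let $p\le k^2$. There are an integer $f\le p/2$, depending only on $p$ and $k$, and a scheme $\mathcal B$ with the following property. Start with any information vector, a pool of at most $p$ binary cells in any state, and $f$ further cells equal to zero. If these cells contain $Z$ zeros in all, then $\mathcal B$ serves at least $Z-O(k)$ writes.*

*Proof.* If $p\le2^{24}k$, take $f=0$ and serve no writes. Otherwise define

$$\rho_1=\bigl\lceil\tfrac14\log(p/k)\bigr\rceil,\qquad \rho_{j+1}=\bigl\lceil\tfrac34(\rho_j+1)\bigr\rceil,\qquad r_j=2^{\rho_j}.$$

We have $\rho_1\ge7$, and $\rho_{j+1}\le\frac{27}{28}\rho_j$ whenever $\rho_j\ge7$. Let $J$ be the last index with $\rho_J\ge7$. Since $k>2^{24}$ and $r_1\le2(p/k)^{1/4}\le 2k^{1/4}$, we have $4r_j^2\le k$ for all $j\le J$. Set aside regions of $3r_j^3k$ cells for $j=1,\ldots,J$. Their total size is

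$$f\ \le\ \tfrac{24}{7}r_1^3k\ \le\ 28(p/k)^{3/4}k\ \le\ p/2.$$

Stage $j$ uses region $j$. Its pool consists of the given pool and regions $1,\ldots,j-1$, and so has at most $2k^2$ cells. Since $p\le r_1^4k$ and $8r_j^3\le r_{j+1}^4$, Lemma 3 shows inductively that this pool starts with at most $r_j^4k$ zeros. The decoder recognizes the current stage as the last one whose region is nonzero.

After stage $J$, at most $r_{J+1}^4k\le2^{24}k$ zeros remain. The total waste is at most

$$\sum_{j=1}^J\frac{4k}{\rho_j}\ \le\ \frac{4k}{7}\sum_{i\ge0}\Bigl(\frac{27}{28}\Bigr)^i\ =\ 16k.\qquad∎$$

We now define a code $\mathbb C_1$ for arbitrary $n$, $k$, and $q$. By adding bits that never change, assume that $k$ is a power of four. Let $p=\min\{n,k^2\}$, and reserve the $f$ cells of Lemma 4 and one counter cell. Run the index-less code on the other cells. When it halts, declare sentinels and take the rest of the residue as the pool. The pool has at most $p$ cells. If $f=0$, stop here.

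Otherwise, proceed through **layers** $h=0,1,\ldots,q-2$. With the first write of layer $h$, set the counter to $h+1$, and raise to $h$ every pool cell and reserved cell that is below $h$. Then run $\mathcal B$, reading level $h$ as zero and all higher levels as one, and writing a one as level $h+1$. The $f$ reserved cells start each layer exactly at level $h$, as required. The counter tells the decoder which scheme and layer are in use.

**Theorem 1.** *The code $\mathbb C_1$ has write deficiency $O(qk)$. Consequently, $\delta_q(n,k)=\Theta(q\min\{n,k\})$ for all $n\ge1$ and $k,q\ge2$.*

*Proof.* The index-less code has no waste and fills every block outside the residue. The counter and the sentinels account for at most $k(q-1)$ transitions. By Lemma 4, the number of other transitions $h\to h+1$ available at the start of layer $h$ exceeds the number of writes in that layer by $O(k)$. This also holds when $f=0$ and no writes are served. Summing over $h$ gives deficiency $O(qk)$. The second claim follows from (1) and the trivial bound $\delta_q(n,k)\le n(q-1)$. ∎

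**Remark.** The encoder of $\mathbb C_1$ needs no memory. Its only search is over the $O(k^4)$ pairs $(a,b)$, so both maps are computable in polynomial time. At rate $R=k/n$, the code guarantees $(1-O(R))\,n(q-1)$ writes. For small constant $R$, this improves on the $\Omega(nq/\log k)$ writes of [7, Section V].

## V. Side Information without Waste

To match the constant in (1), we cannot afford headers, labels, or even a dedicated counter cell. Instead, we offer the encoder two cells for a write and let its choice carry one bit of side information.

Let $\kappa\ge k$ be a parameter, and suppose the decoder knows an ordered list of at most $2\kappa^2$ **working cells**. Relative to a target level $\tau$, the **depth** of a cell $a$ at level $x_a$ is $z_a=\max\{\tau-x_a,0\}$. The cell is **lagging** if $z_a>0$. A **move** raises lagging cells by a total of one or two levels, without taking any of them above $\tau$.

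**Pages.** A page is an interval of working cells divided into $\nu$ **nodes**, each consisting of $\lambda$ pairs of cells. It is used with a *base level* $h$. When its use begins, none of its cells may be above $h$, and at most $k-1$ may be below $h$. A node is *clean* if all its cells are at level $h$ at that time. A **mark** is a cell of the page at level $h+1$.

Each information bit has a chain of clean nodes, which starts at its own *head* node. To **log** a write, we place one mark in the next pair of the first incomplete node in that bit's chain. A node is *complete* when it has $\lambda$ marks, and it then spells a $\lambda$-bit word. The encoder chooses this word when it *opens* the node by placing the first mark. The word consists of a message and the number of a clean node not yet in any chain, which becomes the next node of this chain.

Logging has no waste. The messages in complete nodes can be read without knowing the heads. Given the heads, the decoder can also compute the vector $\pi\in\{0,1\}^k$ of the parities of the numbers of marks in the chains. If $v$ is the information vector, then $v+\pi$ is unchanged by a logged write.

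**Rounds.** A page is used for a sequence of numbered rounds. In a round, the bits are divided into $g\le k$ consecutive groups of at most $\lceil k/g\rceil$ bits. There are $B\ge g$ disjoint sets of cells, called **bins**, where $B\lceil k/g\rceil\le4k$. Each bin serves at most one group. We use two kinds.

- A **parity bin**, used with $g=k$, is an interval containing a lagging cell. It serves a write by raising a lagging cell one level, and is *used up* when no cell in it lags. The change in the parity of its total depth gives the net change of its bit.
- A **menu bin** comes with a list of $\lceil k/g\rceil$ distinct moves on its cells. It serves a write to the $j$-th bit of its group by the $j$-th move, and is then *used up*. The change in its depths identifies the bit.

Either the target is $\tau=h$, or it is $\tau=h+1$ and the bins avoid the page. Hence marks do not affect the depths in bins, and writes served in bins create no marks. We also allow *empty* rounds, which have no bins. A round has two parts.

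**Announcing the bins.** The *announcement* lists the heads, the vector $w=v+\pi$, the values of $g$ and $\tau-h$, and the bins. A parity bin is given by its endpoints and the initial parity of its total depth. A menu bin is given by its moves and the initial depths of the cells they involve, which will be at most $k+1$. We may also append $k$ node numbers for later use.

The announcement has $O(k\log\kappa)$ bits. As in a Reed–Solomon code [8], regard it as a polynomial $F$ of degree less than $k$ over a fixed field of size $\kappa^{O(1)}$, in which the node numbers are distinct elements. In this part of the round all writes are logged, so $w$ stays constant. A newly opened node $\alpha$ carries as its message the round number and $F(\alpha)$. The announcement is *complete* once $k$ of these nodes are complete, since any $k$ of them determine $F$. An empty round ends at this point.

**Using the bins.** The encoder allots a different bin to each group. The *claim* for an allotment is the triple (round number, group, bin). Suppose a bit changes. If the claim for its group's current bin appears in a complete node, the write is served in that bin. Otherwise the write is logged, and if this opens a node, the claim is that node's message. When a bin is used up, its group is allotted a new bin. If none is left, the round ends.

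We will use $O(\kappa)$ rounds and $O(\kappa^2)$ nodes per page, so $\lambda=O(\log\kappa)$ suffices for all words.

**Lemma 5.** *A round opens at most $6k$ nodes. Its only waste is one transition for each two-level move. A nonempty round ends with at most $g-1$ bins not used up. Once the first announcement is complete, $v$ can always be decoded from $h$, the page, and the bins of the latest complete announcement.*

*Proof.* At most $k$ opened nodes are incomplete at any time, so the announcement opens at most $2k$ nodes. A bit opens at most one node with a given claim, because completing that node publishes the claim. Hence the second part opens at most $B\lceil k/g\rceil\le4k$ nodes. The statement about waste is immediate. At the end of the round every bin has been allotted, and only the current bins of the other $g-1$ groups can fail to be used up.

To decode, find the largest round number with a complete announcement, and recover that announcement by interpolation. Output $w+\pi$, plus the changes shown by those bins whose claims for this round appear in complete nodes. A bin is untouched until its claim appears, so the appearance of a claim does not itself alter the output. Every write therefore changes the output correctly, including writes logged during the next announcement. When that announcement becomes complete, its bins are untouched and its own $w$ satisfies $w+\pi=v$. ∎

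## VI. Construction with the Optimal Leading Constant

We use rounds in two procedures. The first leaves at most $k-1$ lagging cells and has no waste. The second raises the remaining cells at a cost of about one half per level.

**Sweeping an interval.** While the interval has $m\ge k$ lagging cells, divide it into $B=\min\{m,4k\}$ parity bins, each with $\lfloor m/B\rfloor$ or $\lceil m/B\rceil$ lagging cells, and run a round. By Lemma 5, at most $(k-1)\lceil m/B\rceil$ cells still lag. This is at most $m/2$ if $m>4k$, and at most $k-1$ otherwise. Thus a sweep takes $O(\log\kappa)$ rounds.

**Balancing.** Let $\sigma$ be the largest integer with $\sigma(\sigma+1)/2<k$. Then

$$1\le\sigma<\sqrt{2k},\qquad \sigma+1\ge\sqrt k,\qquad k\ge2\sigma-1.$$

Call a vector of nonnegative integers **small** if its entries are at most $\sigma+1$ and their sum is at most $2\sigma+1$. Take the target to be the base level $h$. Let $s$ be the number of lagging working cells, $\Delta$ their total depth, and $W$ the total waste so far. The **excess** of cell $a$ is $e_a=\max\{z_a-1,0\}$. The balancing procedure is given in the proof of the next lemma.

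**Lemma 6.** *Suppose that $s=s_0\le k-1$ and that the excess vector is small. In $O(\sqrt k)$ rounds we can make the depth vector small, while increasing $W+\Delta/2$ by at most $(k-1-s_0)/2$.*

*Proof.* Neither a logged write nor a write served by a move increases $W+\Delta/2$.

We first arrange that

$$\max_a e_a\le\sigma\qquad\text{and}\qquad\sum_ae_a\le\sigma+1.\tag{6}$$

If $e\ne0$, step 1 lowers a largest entry of $e$. A small vector has at most one entry equal to $\sigma+1$, so afterwards $\max e_a\le\sigma$ and $\sum e_a\le2\sigma$. Steps $2,3,\ldots$ each lower $\sum e_a$, and are performed while this sum exceeds $\sigma+1$. There are at most $\sigma$ steps in all. Put $\phi=k-1-s_0$, and implement step $j$ as follows.

If $j\le\phi$, run an empty round and, together with its last write, raise a deepest cell by one level. This creates no mark, and the latest announcement has no bins, so decoding is unaffected. It leaves $s$ unchanged and adds $1/2$ to $W+\Delta/2$. These steps account for the entire increase allowed in the lemma.

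If $j>\phi$, run a round with $g=B=1$, using a menu of $k$ moves that each involve a cell of positive excess. Such a move lowers the excess of that cell and lowers $s$ by at most one. Before step $j$, therefore,

$$s\ \ge\ s_0-(j-1-\phi)\ =\ k-j.$$

We check that enough moves exist. A cell of positive excess is involved in $s+1$ moves: it can be raised once, twice, or together with another lagging cell. If $j=1$, then $s=k-1$, and we use the $k$ moves involving one deepest cell. If $j\ge2$, then $\sum e_a>\max e_a$, so two cells have positive excess. Together they are involved in $2s+1\ge2(k-\sigma)+1\ge k$ moves. This establishes (6), which remains true when cells are raised further.

Next, while $s>\sigma$, run a round with

$$g=\max\bigl\{1,\lfloor s^2/(16k)\rfloor\bigr\},\qquad B=2g-1,$$

using menu bins of $c=\lfloor s/B\rfloor$ lagging cells each. A bin offers at least $c(c+1)/2$ moves. If $g=1$, then $c=s>\sigma$, so this number is at least $k$. If $g\ge2$, then $g\le s/16$, so $c\ge s/(4g)$ and $c+1\ge s/(2g)$. Hence

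$$c(c+1)/2\ \ge\ s^2/(16g^2)\ \ge\ k/g.$$

In both cases the required menus exist.

Each such round uses up at least $g$ bins, and so lowers $\Delta$ by at least $g\ge s^2/(32k)$. At its start, (6) gives $\sqrt k\le s\le\Delta\le2s$. Thus $\Delta$ falls by at least $\Delta^2/(128k)$, and $1/\Delta$ rises by at least $1/(128k)$. Since $1/\Delta\le1/\sqrt k$ at the start of every round, there are $O(\sqrt k)$ rounds. At the end $s\le\sigma$, and (6) shows that the depth vector is small. ∎

We can now define the code $\mathbb C_2$.

**Layout.** A page will be used for two sweeps, one balancing, and one empty round, that is, for $O(\sqrt k+\log\kappa)$ rounds. It needs $k$ heads, one further node for each node opened, and an allowance of $k-1$ nodes that are not clean. By Lemma 5, $\nu=O(k(\sqrt k+\log\kappa))$ nodes suffice. Two pages then occupy $4\lambda\nu=O(\kappa^{3/2}\log\kappa)$ cells. We may therefore fix a power of four $\kappa=\Theta(k)$ such that

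$$4\lambda\nu+k(k+1)\ \le\ \kappa^2.$$

Let $f$ be given by Lemma 4 for $\kappa$ bits and $p=\min\{n,\kappa^2\}$. Reserve two pages $P_0$ and $P_1$, a further $f$ cells, and one flag cell. Since $f\le n/2$, this is possible when $n\ge Ck^{3/2}\log k$ for a large enough constant $C$.

**Encoding.** Run the index-less code on the unreserved cells until it halts. The working cells are the residue and all the reserved cells, including the flag. There are at most $2\kappa^2$ of them.

Proceed through layers $h=0,1,\ldots,q-2$. Layer $h$ uses page $P_{h\bmod2}$ with base level $h$. The heads in layer $0$ are the first $k$ nodes. Each layer has four steps, except that the last layer omits L3 and L4.

**L1.** Sweep all the working cells with target $h$.

**L2.** Balance, using Lemma 6.

**L3.** Sweep the other page with target $h+1$.

**L4.** Choose as heads for the next layer $k$ nodes of the other page whose cells are all at level $h+1$. Announce them in an empty round.

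No working cell is raised above $h+1$ in layer $h$. Hence, after L3, the other page meets the requirements for use with base level $h+1$.

After the last layer, finish with the scheme $\mathcal B$ for $\kappa$ bits, of which only $k$ ever change. If $f=0$, simply stop. Otherwise, with the first write of $\mathcal B$, raise all working cells to at least $q-2$, raise the flag to $q-1$, and declare sentinels. Read level $q-2$ as zero and level $q-1$ as one. The pool consists of the two pages and the residue without its sentinels, so it has at most $p$ cells. The $f$ further cells are exactly at level $q-2$, as required.

**Decoding map.** During the layers, no cell outside the pages is raised above $q-2$. So no block of the residue becomes full, and the decoder can locate the working cells. There are three cases.

- If the flag is at level $q-1$, decode by $\mathcal B$.
- Otherwise, if both pages are all-zero, decode by the index-less code.
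- Otherwise, the highest level in the two pages is $h+1$, where $h$ is the current layer. This holds because the first write of each layer is logged. If $P_{h\bmod2}$ holds a complete announcement, apply Lemma 5. If it does not, nothing but marks in this page has been written since the layer began. In that case, apply Lemma 5 to the other page with base level $h-1$ to recover the heads and the information vector at the start of the layer, and add the current $\pi$. For $h=0$, use the fixed heads and the index-less decoder instead.

By Lemma 1, this defines a flash code.

**Theorem 2.** *There is an absolute constant $C$ such that, for all $k,q\ge2$ and $n\ge Ck^{3/2}\log k$,*

$$\delta_q(n,k)\ \le\ \tfrac12(q-1)(k-1)+O(k).$$

*Proof.* Let $W_h$ and $\Delta_h$ be the total waste and the total depth relative to $h$ after step L2 of layer $h$. We show by induction that the depth vector is then small, and that

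$$W_h+\Delta_h/2\ \le\ h(k-1)/2.\tag{7}$$

For $h=0$, both $W_0$ and $\Delta_0$ are zero. Let $h\ge1$. Steps L3, L4, and L1 have no waste, and after L1 some $s_0\le k-1$ cells lag. The excess of a cell relative to $h$ equals its depth relative to $h-1$, which has not increased since the previous balancing. So the excess vector is small, and the total depth is at most $\Delta_{h-1}+s_0$. Lemma 6 now makes the depth vector small and gives

$$W_h+\frac{\Delta_h}2\ \le\ W_{h-1}+\frac{\Delta_{h-1}+s_0}2+\frac{k-1-s_0}2.$$

This proves (7).

After the last layer, raising the working cells to $q-2$ costs $\Delta_{q-2}\le2\sigma+1$ transitions. The flag and the sentinels account for at most $k$ more. By Lemma 4, $\mathcal B$ loses $O(\kappa)=O(k)$. The deficiency is therefore at most $\frac12(q-2)(k-1)+O(k)$. ∎

## VII. A Stronger Lower Bound

It remains to show that the term $O(k)$ in Theorem 2 cannot be replaced by $o(k)$. We run the adversary behind (1), which is due to [2], until few transitions remain, and then count the states that can still be reached.

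**Theorem 3.** *For all $k,q\ge2$ and $n\ge k-1$,*

$$\delta_q(n,k)\ \ge\ \tfrac12(q-1)(k-1)+\tfrac k2\log\tfrac54-\tfrac12\log(k+1).$$

*Proof.* Fix a set $A$ of $k-1$ cells, and let

$$\Phi(x)=\tfrac12\sum_{a\in A}(q-1-x_a)+\sum_{a\notin A}(q-1-x_a).$$

Its initial value is $\Phi_0=n(q-1)-\frac12(q-1)(k-1)$. If all $k$ possible writes can be served from a state, they lead to $k$ distinct states. Only $k-1$ changes of state lower $\Phi$ by less than one, namely raising a single cell of $A$ by one level. Hence some write lowers $\Phi$ by at least one.

Since $\sum_u\binom ku4^{-u}=(5/4)^k$, we can choose $u$ with $\binom ku4^{-u}\ge(5/4)^k/(k+1)$. Put $M=\log\binom ku$, so that $M\le k-1\le2\Phi_0$. Let $t_1=\lfloor\Phi_0-M/2\rfloor+1$.

Suppose a code guarantees $t_1+u$ writes. After $t_1$ writes chosen as above, it is in a state $x$ with $\Phi(x)<M/2$. The number $L$ of unused transitions satisfies $L\le2\Phi(x)<M$. So the number of states $y\ge x$ is

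$$\prod_a(q-x_a)\ \le\ 2^L\ <\ \binom ku.$$

But $u$ further writes can produce $\binom ku$ different information vectors, a contradiction. Thus every code has $t\le t_1+u-1\le\Phi_0-(M/2-u)$. The theorem follows because $M/2-u=\frac12\log\bigl(\binom ku4^{-u}\bigr)$. ∎

Since $\frac12\log\frac54>0.16$, Theorems 2 and 3 give (4).

**Remark.** The constants in our upper bounds are large, and we have not tried to optimize them. We do not determine the coefficient of the additive term in (4). For $n<Ck^{3/2}\log k$, our results determine the order of $\delta_q(n,k)$ but not its leading constant.

## References

[1] J. L. Carter and M. N. Wegman, "Universal classes of hash functions," *J. Comput. Syst. Sci.*, vol. 18, pp. 143–154, 1979.

[2] A. Jiang, V. Bohossian, and J. Bruck, "Floating codes for joint information storage in write asymmetric memories," *Proc. IEEE Int. Symp. Inform. Theory*, 2007.

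[3] A. Jiang and J. Bruck, "Joint coding for flash memory storage," *Proc. IEEE Int. Symp. Inform. Theory*, 2008.

[4] A. Jiang, M. Langberg, M. Schwartz, and J. Bruck, "Trajectory codes for flash memory," arXiv:1012.5430, 2010.

[5] Y. Kaji, "The expected write deficiency of index-less indexed flash codes," *IEICE Trans. Fundamentals*, vol. E95-A, no. 12, 2012.

[6] K. C. Knowlton, "A fast storage allocator," *Commun. ACM*, vol. 8, no. 10, 1965.

[7] H. Mahdavifar, P. H. Siegel, A. Vardy, J. K. Wolf, and E. Yaakobi, "A nearly optimal construction of flash codes," *Proc. IEEE Int. Symp. Inform. Theory*, 2009; arXiv:0905.1512.

[8] I. S. Reed and G. Solomon, "Polynomial codes over certain finite fields," *J. Soc. Indust. Appl. Math.*, vol. 8, pp. 300–304, 1960.

[9] R. Suzuki and T. Wadayama, "Layered index-less indexed flash codes for improving average performance," arXiv:1102.3513, 2011.

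[10] E. Yaakobi, H. Mahdavifar, P. H. Siegel, A. Vardy, and J. K. Wolf, "Rewriting codes for flash memories," *IEEE Trans. Inform. Theory*, vol. 60, no. 2, pp. 964–975, 2014.

[11] E. Yaakobi, A. Vardy, P. H. Siegel, and J. K. Wolf, "Multidimensional flash codes," *Proc. 46th Allerton Conf.*, 2008; arXiv:0901.0702.

[12] A. Yamawaki, H. Kamabe, and S. Lu, "Lower bounds on the number of writing operations by ILIFC with inversion cells," arXiv:1701.08927, 2017.
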